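# The Brown–Douglas–Fillmore theorem on $\ell^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$. We show that bounded unital embeddings of a separable nuclear $C^*$-algebra $A$ into the Calkin algebra of $\ell^p$ are classified, after adding one fixed embedding, by the $K$-homology group $K^1(A)$. If $A$ is simple and infinite dimensional, no stabilization is needed, and every embedding is conjugate to one obtained from Hilbert space by Boedihardjo's construction. We also prove the Brown–Douglas–Fillmore theorem on $\ell^p$: operators with a $p$-completely bounded continuous functional calculus modulo compact operators are classified, up to similarity and compact perturbation, by the essential spectrum and the Fredholm index. This characterizes the operators on $\ell^p$ that are similar to a diagonal operator plus a compact one.

## 1. Introduction

Throughout, $1<p<\infty$, scalars are complex, $Q(Y)=B(Y)/K(Y)$, and $A$ is a separable unital nuclear $C^*$-algebra.

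Brown, Douglas and Fillmore [BDF] classified essentially normal Hilbert space operators by the essential spectrum and the Fredholm index. More generally, call an injective unital $*$-homomorphism $\sigma:A\to Q(\ell^2)$ a *Hilbert extension*. Modulo conjugation by unitaries of $Q(\ell^2)$, these form the $K$-homology group $K^1(A)$; see [Vo, CE, HR].

An *$\ell^p$-extension* of $A$ is a bounded injective unital homomorphism $\phi:A\to Q(X)$, where $X$ is isomorphic to $\ell^p$. It is *split* if it lifts to a bounded unital homomorphism into $B(X)$. Two extensions are *conjugate* if a Fredholm operator intertwines them modulo compact operators. They are *similar* if that operator can be chosen invertible.

### Previous results

Boedihardjo [B2] constructed $\ell^p$-extensions as follows. Given a Hilbert extension $\sigma$, choose an orthogonal decomposition $\ell^2=\bigoplus X_j$ into finite-dimensional spaces for which every $\sigma(a)$ has a block tridiagonal lift. The same matrices define an $\ell^p$-extension on $(\bigoplus X_j)_p$, which we call a *transfer* of $\sigma$. He showed that this can be done preserving Fredholm indices, so all the index data of [BDF] occur on $\ell^p$.

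In [B1] he proved an $\ell^p$ version of Voiculescu's absorption theorem. He also showed that the $\ell^p$-extensions of $C(M)$, modulo split ones, form a group when $M\subset\mathbb R^d$ is compact, and he proved homotopy invariance. In the other direction, he found two split extensions of $C[0,1]$ that are not similar when $p\ne2$. In a related setting, Zhang and Zhou [ZZ] proved that the $K$-theory of the $L^p$ localization algebra of a finite-dimensional simplicial complex does not depend on $p$.

These results do not give the classification half of the theory. To our knowledge, it was not known whether every $\ell^p$-extension comes from Hilbert space in any sense, and the group in [B1] had not been determined even for the circle.

### New results

**Theorem A.** *Every $\ell^p$-extension $\phi$ of $A$ has a class $[\phi]\in K^1(A)$, with the following properties.*

1. *The class is additive, invariant under conjugacy, and zero for split extensions. If $[\phi]=[\sigma]$, then $\operatorname{ind}\phi(u)=\operatorname{ind}\sigma(u)$ for every invertible matrix $u$ over $A$.*
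2. *Every transfer of a Hilbert extension $\sigma$ has class $[\sigma]$.*
3. *There is an $\ell^p$-extension $\tau$ with $[\tau]=0$ such that, for all $\ell^p$-extensions $\phi,\psi$,*
$$[\phi]=[\psi]\iff \phi\oplus\tau\text{ and }\psi\oplus\tau\text{ are conjugate}.$$
*If $A$ is residually finite dimensional, $\tau$ can be chosen split.*

In particular, for every compact metrizable $M$, the $\ell^p$-extensions of $C(M)$ modulo split ones form a group isomorphic to the Brown–Douglas–Fillmore group of $M$. No universal coefficient theorem is assumed in Theorem A.

**Theorem B.** *Suppose that $A$ has a faithful irreducible representation whose range contains no nonzero compact operator. (This holds if $A$ is simple and infinite dimensional.) Then $\phi\mapsto[\phi]$ is a bijection from conjugacy classes of $\ell^p$-extensions onto $K^1(A)$. In particular, every $\ell^p$-extension of $A$ is conjugate to a transfer.*

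For example, there are exactly $n-1$ conjugacy classes of bounded unital homomorphisms from the Cuntz algebra $\mathcal O_n$ into $Q(\ell^p)$.

By the example in [B1], an unstabilized theorem for $C(M)$ needs a further hypothesis. A homomorphism $\phi:C(M)\to Q(X)$ is *$p$-completely bounded* if there is $C$ such that, for all matrices $[f_{ij}]$ over $C(M)$,
$$\big\|[\tilde\phi(f_{ij})]:\ell^p_n(X)\to\ell^p_m(X)\big\|_e\le C\sup_{s\in M}\big\|[f_{ij}(s)]:\ell^p_n\to\ell^p_m\big\|.$$
Here and below $\tilde\phi(a)$ is a lift of $\phi(a)$, and $\|\cdot\|_e$ is the essential norm. Lemma 6.2 gives a simpler equivalent condition.

**Theorem C.** *Let $M\subset\mathbb R^d$ be compact and nonempty. Then $\phi\mapsto[\phi]$ is a bijection from similarity classes of $p$-completely bounded $\ell^p$-extensions of $C(M)$ onto $K^1(C(M))$.*

Let $T\in B(\ell^p)$ have essential spectrum $M$. Call $T$ *essentially scalar* if some bounded unital homomorphism $C(M)\to Q(\ell^p)$ sends $z$ to the class of $T$. Call $T$ *essentially $p$-normal* if this homomorphism can be chosen $p$-completely bounded. For $p=2$, every essentially normal operator has this property. The *index function* of $T$ is $\lambda\mapsto\operatorname{ind}(T-\lambda)$ on $\mathbb C\setminus M$.

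**Theorem D.**

1. *Two essentially $p$-normal operators on $\ell^p$ are similar modulo compact operators if and only if they have the same essential spectrum and the same index function. Every nonempty compact $M\subset\mathbb C$ occurs, with arbitrary indices on the bounded components of $\mathbb C\setminus M$.*
2. *An operator on $\ell^p$ is similar to a compact perturbation of a diagonal operator if and only if it is essentially $p$-normal and its index function vanishes.*
3. *For each such $M$ there is an operator $D_M$, diagonal in an unconditional basis of $\ell^p$, with the following property. Essentially scalar operators $S,T$ with essential spectrum $M$ have the same index function if and only if $S\oplus D_M$ and $T\oplus D_M$ are similar modulo compact operators.*

### Method

Let $A$ act on a Hilbert space $H$. Amenability and the noncommutative Khintchine inequality show that every $\ell^p$-extension is a summand, modulo compact operators, of the representation on $\ell^p(H)$. A Johnson–Jones change of density makes the corresponding idempotent bounded on a weighted space $\ell^2(w;H)$. This produces a Hilbert extension.

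The main step is to show that no stable information is lost. We join $\ell^p(H)$ to $\ell^2(w;H)$ by a path of Rosenthal spaces. These are uniformly complemented in $L^p(H)$ for the same fixed $p$, so the path gives a homotopy inside one Banach space. Absorption arguments then reduce or remove the stabilization.

## 2. Preliminaries

Write $S\equiv T$ if $S-T$ is compact. Convergence is *$*$-strong* if the operators and their adjoints converge strongly. Fix a dense sequence $(a_i)$ in $A$. Constants $C_p$ depend only on $p$, and $q$ is the conjugate exponent.

Finite-dimensional Hilbert spaces embed in $\ell^p$ as uniformly complemented subspaces, and every infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ [Pe]. We use these facts freely.

### Modules and cycles

A *module* is a Banach space $Y$ with a bounded unital homomorphism $\phi:A\to Q(Y)$. We denote it by $\phi$ or by $Y$. A *morphism* from $\phi$ to $\psi$ is a bounded operator $V$ with $V\tilde\phi(a)\equiv\tilde\psi(a)V$ for all $a$. It suffices to check this for the $a_i$. Write $\phi\lesssim\psi$ if there are morphisms $V:\phi\to\psi$ and $W:\psi\to\phi$ with $WV\equiv1$. Write $\phi\cong\psi$ if also $VW\equiv1$. For extensions, $\cong$ is conjugacy.

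A *cycle* on $Y$ is a morphism $P:Y\to Y$ with $P^2\equiv P$. Its spectrum is countable, so the Riesz functional calculus gives an idempotent congruent to $P$. The range of this idempotent is a module $\langle P\rangle$, well defined up to isomorphism. The usual facts about idempotents in Banach algebras give the following.

* $Y\cong\langle P\rangle\oplus\langle1-P\rangle$, and the modules $\phi\lesssim Y$ are, up to isomorphism, the modules $\langle P\rangle$.
* $\langle P\rangle\cong\langle P'\rangle$ if and only if $P\equiv ST$ and $P'\equiv TS$ for some morphisms $S,T$.
* $\langle P\rangle\cong\langle P'\rangle$ if $\|P-P'\|$ is small enough in terms of an upper bound for $\|P\|$.

Fix a faithful unital $*$-representation $\pi$ of $A$ on a separable Hilbert space $H$, unitarily equivalent to its own infinite multiple. In this language the Hilbert space theory [HR, Chapters 3 and 5] says:

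**(H)** Every Hilbert extension $\sigma$ satisfies $\sigma\lesssim H$. If $\chi\lesssim H$, then $\chi\oplus H$ is isomorphic to a Hilbert extension. Two Hilbert extensions $\sigma,\sigma'$ have the same class exactly when $\sigma\oplus H\cong\sigma'\oplus H$.

The algebra $A$ acts pointwise on every space $L^p(\mu;H)$, and we write $a$ for the action of $a$. Put
$$Z=L^p(\Omega;H),\qquad \Omega=[-1,1]^{\mathbb N}\text{ with the uniform product probability}.$$
As modules, $Z\cong Z\oplus Z\cong\ell^p(Z)$ and $H\lesssim\ell^p(H)\lesssim Z$. Write
$$\phi\approx\psi\quad\text{if}\quad\phi\oplus Z\cong\psi\oplus Z .$$
A summand $\chi\lesssim Z$ can be cancelled from both sides of $\approx$, by adding its complement in $Z$. In particular $H\approx0$, since $H\oplus H\cong H$.

### Sparse matrices

An operator matrix is *sparse* if there is a uniform bound on the number of nonzero entries in each row and column. Sums and products of sparse matrices are sparse.

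A sparse matrix is a finite sum of pieces with at most one nonzero entry in each row and column. So, between $\ell^r$-sums with $1<r<\infty$, it is bounded exactly when its entries are uniformly bounded. It is compact exactly when its entries are compact and their norms tend to zero. Neither condition depends on $r$.

The next lemma is the construction of [B2], in the generality we need.

**Lemma 2.1.** *Let $P_n$ be contractive finite-rank projections on $Y$, with $P_mP_n=P_{\min(m,n)}$ and $P_n\to1$ $*$-strongly. Let $\mathcal B\subset B(Y)$ be a countable subring. After passing to a subsequence, the following hold with $P_0=0$ and $Y_n=(P_n-P_{n-1})Y$.*

*Every element of $\mathcal B$ is a compact perturbation of its block tridiagonal part. The map $\Gamma:B(Y)\to B((\bigoplus Y_n)_p)$ that keeps the three central diagonals is bounded, preserves compactness, and is multiplicative modulo compact operators on the closure of $\mathcal B$.*

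*Proof.* Enumerate $\mathcal B=\{T_i\}$ and choose the subsequence so that
$$\|(1-P_{n+1})T_iP_n\|+\|P_nT_i(1-P_{n+1})\|<2^{-n}\qquad(i\le n).$$
The part of the $n$th column of $T_i$ outside the three diagonals has finite rank and norm $O(2^{-n})$. This proves the first claim.

The entries of $T\in B(Y)$ have norm at most $2\|T\|$, and they tend to zero if $T$ is compact. So $\Gamma$ is bounded and preserves compactness. For $S,T\in\mathcal B$, the band matrix $\Gamma(S)\Gamma(T)-\Gamma(ST)$ is compact on $Y$, hence on $(\bigoplus Y_n)_p$. Continuity finishes the proof. ∎

Let $X=(\bigoplus X_j)_p$ with $X_j$ finite dimensional, and let $P_n$ project onto the first $n$ summands. We also need quasicentral approximate units [Ar, B1]:

**(Q)** Given $N$, $\varepsilon>0$ and finitely many $T\in B(X)$, some convex combination $h$ of the $P_n$ with $n\ge N$ satisfies $\|[h,T]\|<\varepsilon$ for all these $T$.

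Indeed, pass to a subsequence as in Lemma 2.1 and average $L$ consecutive projections far out. The commutator with the tridiagonal part of $T$ has norm at most $2\|T\|/L$, and the commutator with the compact remainder is small.

## 3. Comparing $L^p$ with Hilbert space

**Theorem 3.1.**

(a) *If $\phi\lesssim\ell^p(H)$, then $\phi\approx\chi$ for some $\chi\lesssim H$.*

(b) *If $\chi,\chi'\lesssim H$ and $\chi\approx\chi'$, then $\chi\oplus H\cong\chi'\oplus H$.*

(c) *Let $H_i$ be countably many closed $A$-invariant subspaces of $H$. A sparse matrix $P$ is a cycle on $(\bigoplus H_i)_p$ if and only if it is a cycle on $(\bigoplus H_i)_2$. In that case the two modules satisfy $\langle P\rangle_p\approx\langle P\rangle_2$.*

For $p=2$ this is immediate, because $Z\cong H$. Taking adjoints with respect to $\int\langle f,g\rangle\,d\mu$ turns morphisms between spaces $L^p(\mu;H)$ into morphisms between spaces $L^q(\mu;H)$, and it reverses products. So the theorem for $p$ is equivalent to the theorem for $q$.

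**In this section we therefore assume $p>2$, and put $r=p/(p-2)$.**

### 3.1. A homotopy lemma

The following lemma is a form of Kasparov's homotopy invariance. Its last step is the Eilenberg swindle familiar from localization algebras; compare [DWW].

**Lemma 3.2.** *Let $P_t$, $1\le t\le\infty$, be a bounded family of cycles on $Z$, norm continuous on $[1,\infty)$. Suppose that $P_t\to P_\infty$ $*$-strongly as $t\to\infty$, and that $P_t^2-P_t$ and each $[P_t,a]$ converge in norm. Then $\langle P_1\rangle\approx\langle P_\infty\rangle$.*

*Proof.* Adding one compact operator to all the $P_t$ preserves the hypotheses. So assume that $P_\infty$ is an idempotent. Then $\|P_t^2-P_t\|\to0$.

For a bounded family of morphisms, write $T_t\Rightarrow T$ if $T_t\to T$ $*$-strongly and $[T_t,a]\to[T,a]$ in norm for every $a$. This convergence respects sums. It also respects products, by the Leibniz rule and compactness of the limiting commutators.

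There is a norm continuous path of compact contractions $h_t\Rightarrow1$ on $Z$. To obtain it, interpolate linearly between operators $\mathcal E_n\otimes u_n$. Here $\mathcal E_n$ are the conditional expectations onto an increasing generating sequence of finite $\sigma$-algebras, and $(u_n)$ is a finite-rank approximate unit of $K(H)$ that is quasicentral for $\pi(A)$.

Put $E=1-P_\infty$ and
$$U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-x&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad F_t=U(h_tE)\,(P_t\oplus E)\,U(h_tE)^{-1}.$$
Then $F_t\equiv P_t\oplus E$ and $\|F_t^2-F_t\|\to0$. Since $U(E)=\begin{pmatrix}P_\infty&E\\-E&P_\infty\end{pmatrix}$, we have
$$F_t\Rightarrow U(E)(P_\infty\oplus E)U(E)^{-1}=1\oplus0 .$$
Thus $\|[F_t,a]\|\to0$ for every $a$.

Choose $1=t_0<t_1<\cdots\to\infty$ with $\sup_k\|F_{t_k}-F_{t_{k+1}}\|$ small in terms of $\sup_t\|F_t\|$. On $\ell^p(Z\oplus Z)\cong Z$, put
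$$F=\bigoplus_{k\ge0}F_{t_k},\qquad F'=\bigoplus_{k\ge0}F_{t_{k+1}}.$$
Both are cycles, because a direct sum of compact operators whose norms tend to zero is compact. They are close in norm, so
$$\langle F'\rangle\cong\langle F\rangle\cong\langle F_1\rangle\oplus\langle F'\rangle .$$
Cancelling $\langle F'\rangle$ gives $\langle P_1\rangle\oplus\langle E\rangle\approx0$. Now add $\langle P_\infty\rangle$ to both sides. ∎

### 3.2. Change of density

We need the Johnson–Jones theorem [JJ] for countably many operators on Hilbert-valued functions, with control of compactness. If $w\in L^r(\mu)$ is strictly positive, then $L^p(\mu;H)$ embeds continuously and densely in $L^2(w\,d\mu;H)$.

**Lemma 3.3.** *Let $\mu$ be $\sigma$-finite and let $T_1,T_2,\ldots$ be bounded operators on $L^p(\mu;H)$. There is a strictly positive $w\in L^r(\mu)$ such that every $T_n$ extends boundedly to $L^2(w\,d\mu;H)$, and every compact $T_n$ has a compact extension.*

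*Proof.* Write $|x|$ for the pointwise norm of $x$. Let $T$ be a contraction and $0\le g\in L^r$. The Hölder and Khintchine–Kahane inequalities give, for every finite family $(x_k)$,
$$\sum_k\int|Tx_k|^2g\le C_p\|g\|_r\Big\|\sum_k|x_k|^2\Big\|_{p/2}.$$
Apply the minimax theorem on the weakly compact convex set $\{g'\ge0:\|g'\|_r\le\|g\|_r\}$. It gives an element $g^T$ of that set with
$$\int|Tx|^2g\le C_p\int|x|^2g^T\quad\text{for all }x.$$

Now let $S_n$ be contractions and $\lambda_n>0$, with $\sum\lambda_n\le1$. Start with a strictly positive $g_0\in L^r$, and put
$$g_{k+1}=\sum_n\lambda_ng_k^{S_n},\qquad w=\sum_{k\ge0}2^{-k}g_k .$$
Then $w\in L^r$ and $\int|S_nx|^2w\le2C_p\lambda_n^{-1}\int|x|^2w$.

Write each compact $T_n$ as $\sum_{l\ge1}F_{n,l}$, where $F_{n,l}$ has finite rank and $\|F_{n,l}\|=O(2^{-l})$ as $l\to\infty$. Apply the construction to the normalized $T_n$, with weights $2^{-n-1}$, together with the normalized $F_{n,l}$, with weights $2^{-n-l-1}$. The extension of $F_{n,l}$ has finite rank and norm $O(2^{-l/2})$. So the extension of $T_n$ is compact. ∎

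### 3.3. A path of Rosenthal spaces

**Lemma 3.4.** *Let $w\in\ell^r$ be strictly positive. Suppose that a cycle $P$ on $\ell^p(H)$ extends to a cycle $P^w$ on $\ell^2(w;H)$. Then $\langle P\rangle\approx\langle P^w\rangle$.*

*Proof.* **The spaces.** Normalize $\|w\|_r\le1$. Put $v_j=w_j^{-1/2}\ge1$, and use the coordinates $y_j=w_j^{1/2}x_j$. For $1\le t\le\infty$ put $v_j(t)=\max(1,v_j/t)$. Let $Y_t$ be the space of $H$-valued sequences with norm
$$\|y\|_{Y_t}=\max\Big\{\Big(\sum\|y_j\|^2\Big)^{1/2},\ \Big(\sum v_j(t)^p\|y_j\|^p\Big)^{1/p}\Big\}.$$
In these coordinates $Y_1=\ell^p(H)$ and $Y_\infty=\ell^2(w;H)$. The norm of $Y_t$ is within a factor $2$ of $\max(\|y\|_{Y_\infty},t^{-1}\|y\|_{Y_1})$ for finite $t$. Hence an operator $T$ bounded on both endpoint spaces satisfies
$$\|T\|_{B(Y_t)}\le2\max\big(\|T\|_{B(Y_1)},\|T\|_{B(Y_\infty)}\big).\tag{3.1}$$

**An estimate.** Let $\eta_j$ be an odd real function of the $j$th coordinate of $\Omega$. Suppose that for all $j$,
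$$\|\eta_j\|_2\le\varepsilon,\qquad\|\eta_j\|_p\le\varepsilon v_j(t),\qquad\|\eta_j\|_q\le\varepsilon/v_j(t).\tag{3.2}$$
We claim that the maps
$$Y_t\to Z,\quad y\mapsto\sum_j\eta_jy_j,\qquad\qquad Z\to Y_t,\quad f\mapsto(\mathbb E\,\eta_jf)_j\tag{3.3}$$
have norm at most $C_p\varepsilon$.

By symmetry and the Khintchine–Kahane inequality, $\|\sum\eta_jy_j\|_p\le C_p\big\|\sum\eta_j\|y_j\|\big\|_p$. The bound for the first map now follows from Rosenthal's inequality [Ro]: independent mean-zero random variables satisfy
$$\Big\|\sum f_j\Big\|_p\le C_p\max\Big\{\Big(\sum\|f_j\|_2^2\Big)^{1/2},\Big(\sum\|f_j\|_p^p\Big)^{1/p}\Big\}.$$

For the second map, Bessel's inequality controls the $\ell^2$ part of the norm. Let $\mathbb E_j$ be conditional expectation on the $j$th coordinate. Hölder's inequality gives $v_j(t)\|\mathbb E\,\eta_jf\|\le\varepsilon\|(\mathbb E_j-\mathbb E)f\|_p$. Interpolation between the exponents $2$ and $\infty$ gives
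$$\Big(\sum_j\|(\mathbb E_j-\mathbb E)f\|_p^p\Big)^{1/p}\le2\|f\|_p .$$
This proves the claim.

**The path.** We use Rosenthal's three-valued variables
$$\xi_{j,t}(\omega)=d^{-1/2}\operatorname{sgn}(\omega_j)1_{\{|\omega_j|\le d\}},\qquad d=v_j(t)^{-2r}.$$
For fixed $t$ they are orthonormal and satisfy (3.2) with $\varepsilon=1$. Let $J_t$ and $R_t$ be the resulting maps (3.3). They commute with the action of $A$, and $R_tJ_t=1$. By (3.1), the maps
$$\Phi_t(T)=J_tTR_t\in B(Z)$$
are uniformly bounded homomorphisms on the algebra of operators bounded on both $Y_1$ and $Y_\infty$. They satisfy $\Phi_t([T,a])=[\Phi_t(T),a]$. We check three continuity properties.

*(i) $t\mapsto\Phi_t(T)$ is norm continuous on $[1,\infty)$.* As $t'\to t$, the ratios $v_j(t')/v_j(t)$ tend to $1$ uniformly in $j$. For $s=2,p,q$, the quotient $\|\xi_{j,t'}-\xi_{j,t}\|_s/\|\xi_{j,t}\|_s$ is a continuous function of this ratio alone. So the differences satisfy (3.2) with $\varepsilon\to0$. Hence $J_{t'}\to J_t$ and $R_{t'}\to R_t$ in norm, as maps between $Y_t$ and $Z$.

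*(ii) $\Phi_t(T)\to\Phi_\infty(T)$ $*$-strongly.* Each $\xi_{j,t}$ is eventually independent of $t$. So $J_t\to J_\infty$ strongly, both as maps $Y_1\to Z$ and as isometries $Y_\infty\to L^2(\Omega;H)$. If $f$ is bounded and depends on finitely many coordinates, then $R_tf$ is finitely supported and eventually constant. Therefore $J_tTR_tf$ converges in $L^p$. Also $\Phi_t(T)^*f=J_tT^*R_tf$, where $T^*$ is the adjoint on $Y_\infty$, and this converges in $L^2$, hence in $L^q$. Such $f$ are dense in $L^p$ and $L^q$.

*(iii) If $K$ is compact on both $Y_1$ and $Y_\infty$, then $\Phi_t(K)\to\Phi_\infty(K)$ in norm.* The compressions $K_N$ to the first $N$ coordinates converge to $K$ in both operator norms, and $\Phi_t(K_N)$ is eventually independent of $t$.

By (i)–(iii), Lemma 3.2 applies to $P_t=\Phi_t(P)$. Since $\langle P_1\rangle\cong\langle P\rangle$ and $\langle P_\infty\rangle\cong\langle P^w\rangle$, the lemma follows. ∎

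### 3.4. Proof of Theorem 3.1

(a) Write $\phi\cong\langle P\rangle$ for a cycle on $\ell^p(H)$. Apply Lemma 3.3 to $P$, $P^2-P$ and the $[P,a_i]$. Then apply Lemma 3.4, noting that $\ell^2(w;H)\cong H$.

(b) Write $\chi\cong\langle P\rangle$ and $\chi'\cong\langle P'\rangle$ for cycles on $H$. The space $H\oplus_pZ$ is $L^p(\mu;H)$, where $\mu$ is the measure on $\Omega$ with one atom added. It has morphisms $S,T$ with $ST\equiv P\oplus1$ and $TS\equiv P'\oplus1$. Apply Lemma 3.3 to $S$ and $T$, their commutators with the $a_i$, and the two compact errors in these relations. The same relations then hold on $H\oplus L^2(\Omega,w;H)\cong H\oplus H$.

(c) The matrices $P^2-P$ and $[P,a]$ are sparse, which gives the first assertion. Extending by zero, assume that the sums are $\ell^p(H)$ and $\ell^2(H)$.

Join $i$ and $j$ if $P_{ij}$ or $P_{ji}$ is nonzero. Let $G$ be the adjacency matrix of this graph and let $D\ge1$ bound its degrees. For a strictly positive $c\in\ell^1$, put
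$$w=\sum_{k\ge0}(2D)^{-k}G^kc\in\ell^1\subset\ell^r .$$
Then $w_i\le2Dw_j$ for adjacent $i,j$. Consequently $w^{\theta/2}Pw^{-\theta/2}$, $0\le\theta\le1$, is a norm continuous path of cycles on $\ell^2(H)$. Indeed, the entries of $P$, $P^2-P$ and $[P,a]$ are only multiplied by factors in $[(2D)^{-1},2D]$. So $P^w$ is a cycle and $\langle P^w\rangle\cong\langle P\rangle_2$. Lemma 3.4 finishes the proof. ∎

## 4. Dilation and the invariant

In this section $\phi$ is a module on $X=(\bigoplus X_j)_p$, where the $X_j$ are nonzero finite-dimensional Hilbert spaces. The first lemma is Arveson's patching argument [Ar], which was adapted to $\ell^p$ in [B1].

**Lemma 4.1.** *Let $\rho_n:A\to B(Y_n)$ be contractive unital representations on Banach spaces. Let $V_n:X\to Y_n$ and $W_n:Y_n\to X$ have uniformly bounded essential norms. Suppose that for each $a$ the essential norms of*
$$W_nV_n-1,\qquad V_n\tilde\phi(a)-\rho_n(a)V_n,\qquad\tilde\phi(a)W_n-W_n\rho_n(a)\tag{4.1}$$
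*tend to zero. Then, after passing to a subsequence, there are finite-rank operators $\Delta_n$ on $X$ such that*
$$Vx=(V_n\Delta_nx)_n,\qquad W(y_n)=\sum_n\Delta_nW_ny_n$$
*are morphisms between $X$ and $(\bigoplus Y_n)_p$ with $WV\equiv1$. On each $X_j$, every $\Delta_n$ is a scalar and at most two of them are nonzero.*

*Proof.* Pass to a subsequence so that the essential norms in (4.1) are below $2^{-n}$ for $a=a_1,\dots,a_n$. Choose $N_n\to\infty$ so that $Q_n=1-P_{N_n}$ has two properties. First, $V_nQ_n$ and $Q_nW_n$ are uniformly bounded. Second, for these $a$, the operators in (4.1) have norm below $2^{-n}$ after multiplying the first two by $Q_n$ on the right and the third by $Q_n$ on the left.

Use (Q) to choose $h_n$ with $h_nP_{N_n}=P_{N_n}$ and $h_{n+1}h_n=h_n$. Put
$$\Delta_n=\sin(\tfrac\pi2h_{n+1})\cos(\tfrac\pi2h_n).$$
By making the commutators in (Q) small enough, we ensure that
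$$\|[\Delta_n,\tilde\phi(a_i)]\|\,(\|V_n\|+\|W_n\|)<2^{-n}\qquad(i\le n).$$

We have $\Delta_n=Q_n\Delta_n$, and $\Delta_m\Delta_n=0$ for $|m-n|\ge2$. So $V$ and $W$ are bounded. Also $\Delta_n^2=\sin^2(\frac\pi2h_{n+1})-\sin^2(\frac\pi2h_n)$, so $\sum\Delta_n^2\equiv1$.

The $n$th component of the intertwining error of $V$ at $a_i$ is
$$V_n[\Delta_n,\tilde\phi(a_i)]+\big(V_n\tilde\phi(a_i)-\rho_n(a_i)V_n\big)\Delta_n .$$
It has finite rank, and norm at most $2^{1-n}$ for $n\ge i$. So $V$ is a morphism, and the same argument applies to $W$. Finally, $WV-\sum\Delta_n^2=\sum\Delta_n(W_nV_n-1)\Delta_n$ is compact. ∎

Make the algebraic tensor product $H\odot A$ an $A$-bimodule by $a(\xi\otimes b)c=\pi(a)\xi\otimes bc$. Give it the $A$-valued inner product $(\xi\otimes b\mid\eta\otimes c)=\langle\eta,\xi\rangle b^*c$. For $v=\sum\xi_k\otimes b_k$ with $\xi_k$ orthonormal, put
$$\|v\|_c=\Big\|\sum b_k^*b_k\Big\|^{1/2},\qquad\|v\|_{rc}=\max\Big\{\|v\|_c,\Big\|\sum b_kb_k^*\Big\|^{1/2}\Big\}.$$
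The bimodule action is contractive for both norms.

**Lemma 4.2.** *There is a sequence $v_n\in H\odot A$, bounded in $\|\cdot\|_{rc}$, with $(v_n\mid v_n)\to1$ and $\|av_n-v_na\|_{rc}\to0$ for every $a\in A$.*

*Proof.* Consider the maps $a\mapsto(v\mid av)$ with $\|v\|_{rc}\le1$. They form a convex set, because $\pi$ has infinite multiplicity. We first show that its point-norm closure contains $\mathrm{id}_A$.

By [HKW, Theorem 1.4], $\mathrm{id}_A$ is a point-norm limit of convex combinations of maps $\gamma\theta$. Here $\theta=(\theta_i):A\to\bigoplus_iM_{n_i}$ is a completely positive contraction into a finite-dimensional algebra, and $\gamma$ is a completely positive order zero contraction back into $A$. It suffices to treat one such map.

By Voiculescu's theorem [BO, §1.7], we may assume after approximation that $\theta_i=S_i^*\pi(\cdot)S_i$ for contractions $S_i:\mathbb C^{n_i}\to H$. The functional calculus for order zero maps [WZ] gives a $*$-preserving linear map $\gamma^{1/2}$ with $\gamma^{1/2}(x)\gamma^{1/2}(y)=\gamma(xy)$. Identify $H$ with $H\otimes\ell^2$, choose orthonormal vectors $f_{i,m}\in\ell^2$, and put
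$$v=\sum_{i,m,l}(S_ie_l\otimes f_{i,m})\otimes n_i^{-1/2}\gamma^{1/2}(e^i_{ml}),$$
where the $e^i_{ml}$ are matrix units. Then $(v\mid av)=\gamma\theta(a)$ and $\|v\|_{rc}^2\le\|\gamma(1)\|\le1$.

We thus obtain $u_n\in H\odot A$ with $\|u_n\|_{rc}\le1$ and $(u_n\mid au_n)\to a$ for all $a$. Expanding the inner product shows that $\|au_n-u_na\|_c\to0$.

To improve this to $\|\cdot\|_{rc}$, we use the amenability of $A$ [Ha]. There is a net of finite tensors $d=\sum x_k\otimes y_k$, bounded in the projective norm $\|\cdot\|_\wedge$, with $\|ad-da\|_\wedge\to0$ for all $a$ and $\sum x_ky_k\to1$. The vector $v=\sum x_ku_ny_k$ satisfies
$$\|v\|_{rc}\le\|d\|_\wedge,\qquad\|av-va\|_{rc}\le\|ad-da\|_\wedge,$$
$$\|v-u_n\|_c\le\sum_k\|x_ku_n-u_nx_k\|_c\|y_k\|+\Big\|\sum_kx_ky_k-1\Big\|.$$
Choosing first $d$ and then $n$ gives the required sequence. ∎

**Theorem 4.3.** *There are morphisms $V:\phi\to\ell^p(H)$ and $W:\ell^p(H)\to\phi$ with $WV\equiv1$, such that every coordinate of $V$ has finite rank. If $\phi$ is a transfer of $\sigma$, then $\phi\approx\sigma$.*

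*Proof.* Let $Y=(\bigoplus_jH\otimes X_j)_p$, with $A$ acting on $H$. Each $H\otimes X_j$ is unitarily equivalent to $H$, so $Y$ is a copy of $\ell^p(H)$. For $\xi\in H$ define $L_\xi:X\to Y$ and $L'_\xi:Y\to X$ blockwise by $L_\xi x=\xi\otimes x$ and $L'_\xi(\eta\otimes x)=\langle\eta,\xi\rangle x$. For $v=\sum_{k\le m}\xi_k\otimes b_k$, put
$$V_v=\sum_kL_{\xi_k}\tilde\phi(b_k),\qquad W_v=\sum_k\tilde\phi(b_k^*)L'_{\xi_k}.$$
Modulo compact operators these depend only on $v$, and
$$W_vV_v\equiv\tilde\phi((v\mid v)),\qquad aV_v-V_v\tilde\phi(a)\equiv V_{av-va},\qquad W_va-\tilde\phi(a)W_v\equiv W_{a^*v-va^*}.$$
We claim that
$$\|V_v\|_e,\ \|W_v\|_e\le C_p\|\phi\|\,\|v\|_{rc}.\tag{4.2}$$

Take the $\xi_k$ orthonormal. The dual form of the noncommutative Khintchine inequality [LP, HM] gives a function $F:\{\pm1\}^m\to A$ with
$$\mathbb E\,\epsilon_kF(\epsilon)=b_k,\qquad\max_\epsilon\|F(\epsilon)\|\le2\|v\|_{rc}.$$
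For matrix algebras this is proved in [HM], with constant $\sqrt3$. For $A$, apply it through a completely positive contractive matrix approximation of $\mathrm{id}_A$, and correct the small errors $c_k$ in the coefficients by adding $\sum\epsilon_kc_k$.

Choose lifts $T_\epsilon$ of $\phi(F(\epsilon))$ and $T'_\epsilon$ of $\phi(F(\epsilon)^*)$, of norm at most $3\|\phi\|\|v\|_{rc}$. Use $\mathbb E\,\epsilon_kT_\epsilon$ and $\mathbb E\,\epsilon_kT'_\epsilon$ as the lifts of $\phi(b_k)$ and $\phi(b_k^*)$. In any Hilbert space, the Khintchine–Kahane inequality and its dual give
$$\Big(\mathbb E\Big\|\sum\epsilon_kz_k\Big\|^p\Big)^{1/p}\le C_p\Big(\sum\|z_k\|^2\Big)^{1/2},\qquad\Big(\sum\|\mathbb E\,\epsilon_kg\|^2\Big)^{1/2}\le C_p(\mathbb E\|g\|^p)^{1/p}.$$
Apply these in each $X_j$ and sum $p$th powers over $j$. The second inequality, with $g=(T_\epsilon x)_j$, bounds $V_vx$. The first bounds $W_vy=\mathbb E\,T'_\epsilon(\sum_k\epsilon_kL'_{\xi_k}y)$. This proves (4.2).

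By Lemma 4.2 and (4.2), Lemma 4.1 applies to $V_{v_n}$ and $W_{v_n}$. This proves the first assertion.

Now let $\phi$ be a transfer of $\sigma$. Essential norms do not depend on the lifts, so we may define $V_{v_n}$ and $W_{v_n}$ using tridiagonal lifts. Then $V$ and $W$ are sparse with respect to the summands $X_j$ of $X$ and the summands $H\otimes X_j$, indexed by $(n,j)$, of $\ell^p(Y)$. So are $WV-1$ and the intertwining errors for tridiagonal lifts. The same relations therefore hold for the $\ell^2$-sums. Thus $P=VW$ is a sparse cycle with $\langle P\rangle_p\cong\phi$ and $\langle P\rangle_2\cong\sigma$. Apply Theorem 3.1(c). ∎

**Definition of the class.** Let $\phi$ be a module on a space isomorphic to $\ell^p$. By Theorems 4.3 and 3.1(a) and by (H), we have $\phi\approx\sigma$ for some Hilbert extension $\sigma$. Put $[\phi]=[\sigma]$. By Theorem 3.1(b) and (H), this is well defined, and
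$$[\phi]=[\psi]\iff\phi\approx\psi.\tag{4.3}$$

**Proof of Theorem A(1) and (2).** Additivity and invariance are clear. If $\phi$ lifts to a representation $\rho$, the infinite $\ell^p$-multiple $\rho^\infty$ satisfies $\rho\oplus\rho^\infty\cong\rho^\infty$, so $[\phi]=0$. An invertible matrix over $A$ acts invertibly on a sum of copies of $Z$, so $\phi\oplus Z\cong\sigma\oplus Z$ gives equality of indices. Part (2) is in Theorem 4.3. ∎

## 5. Absorption, and the proofs of Theorems A and B

Let $\psi$ be a module on a space $Y$ isomorphic to $\ell^p$. Let $\rho$ be a unital $*$-representation on a separable Hilbert space $E$. We say that $\psi$ *contains $\rho$ at infinity, with constant $C$,* if there are operators $J_k:E\to Y$ and $R_k:Y\to E$ of norm at most $C$ such that
$$KJ_ku,\quad uR_kK,\quad u(R_kJ_k-1)u,\quad(\tilde\psi(a)J_k-J_k\rho(a))u,\quad u(R_k\tilde\psi(a)-\rho(a)R_k)\tag{5.1}$$
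tend to zero in norm, for all $a\in A$, all $K\in K(Y)$ and all finite-rank $u\in B(E)$.

The next lemma is a gliding hump argument of the kind used for Voiculescu's theorem; compare [B1].

**Lemma 5.1.** *Suppose that $\psi$ contains representations $(\rho_j,E_j)$, $j\ge1$, at infinity with a common constant. Let $u_j\in B(E_j)$ be finite-rank contractions with $\sum_j\|[u_j,\rho_j(a_i)]\|<\infty$ for each $i$. Then there are morphisms $J:(\bigoplus E_j)_p\to\psi$ and $R:\psi\to(\bigoplus E_j)_p$ with $RJ\equiv\bigoplus u_j^2$.*

*Proof.* Assume $Y=\ell^p$. For each $j$ in turn, choose a pair $J^{(j)},R^{(j)}$ far along the sequence for $\rho_j$. We require the last three operators in (5.1) to have norm below $2^{-j}$ for $u=u_j$ and $a=a_1,\dots,a_j$. By the first two conditions in (5.1), we can also choose coordinate projections $D_j$ onto successive disjoint finite intervals so that
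$$\|(1-D_j)J^{(j)}u_j\|+\|u_jR^{(j)}(1-D_j)\|<2^{-j}.$$
Put $J(x_j)=\sum_jD_jJ^{(j)}u_jx_j$ and $Ry=(u_jR^{(j)}D_jy)_j$. These are bounded because the intervals are disjoint. The intertwining errors at each $a_i$, and $RJ-\bigoplus u_j^2$, are sums over $j$ of finite-rank operators with summable norms. ∎

**Lemma 5.2.** *An $\ell^p$-extension $\psi$ contains every irreducible representation of $A$ at infinity, with a constant independent of the representation.*

*Proof.* Assume $Y=\ell^p$. Let $(\rho,E,\xi)$ be the GNS representation of a pure state $\omega$. By excision [AAP], there are positive $c_k\in A$ of norm one with
$$\|c_kac_k-\omega(a)c_k^2\|\to0\qquad(a\in A).$$
In particular $\|ac_k\|\to\|\rho(a)\xi\|$. After a small change of $c_k$ by functional calculus, there are positive $f_k,g_k$ of norm one with $c_kf_k=f_k$ and $f_kg_k=g_k$.

Fix $k$. Since $\tilde\psi(g_k)$ is not compact, there is a weakly null sequence $(z_l)$ for which the $x_l=\tilde\psi(g_k)z_l$ are unit vectors. Their norming functionals $z_l^*\in\ell^q$ are weakly null, because $|z_l^*(i)|=|x_l(i)|^{p-1}$. Put $x_l^*=z_l^*\tilde\psi(f_k)$, using a lift of norm at most $2\|\psi\|$. As $l\to\infty$,
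$$\|\tilde\psi(c_k)x_l-x_l\|\to0,\qquad\|x_l^*\tilde\psi(c_k)-x_l^*\|\to0,\qquad x_l^*(x_l)\to1 .$$
Put $C=2\|\psi\|^2$. It follows that $\limsup_l\|\tilde\psi(a)x_l\|$ and $\limsup_l\|x_l^*\tilde\psi(a^*)\|$ are at most $C\|ac_k\|$, and that
$$\limsup_l|x_l^*(\tilde\psi(a)x_l)-\omega(a)|\le C\|c_kac_k-\omega(a)c_k^2\| .$$

A diagonal choice now gives bounded weakly null sequences $(y_k)$ and $(y_k^*)$ with
$$\limsup_k\|\tilde\psi(a)y_k\|\le C\|\rho(a)\xi\|,\quad\limsup_k\|y_k^*\tilde\psi(a^*)\|\le C\|\rho(a)\xi\|,\quad y_k^*(\tilde\psi(a)y_k)\to\omega(a).\tag{5.2}$$
We arrange this first for the $a_i$. It then holds for all $a$, since compact operators send these sequences to norm null sequences.

By Gram–Schmidt, $E$ has an orthonormal basis of the form $\eta_i=\rho(b_i)\xi$. Define
$$J_k\eta=\sum_{i\le n_k}\langle\eta,\eta_i\rangle\tilde\psi(b_i)y_k,\qquad R_kz=\sum_{i\le n_k}y_k^*(\tilde\psi(b_i^*)z)\,\eta_i .$$
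If $n_k$ were a fixed integer, (5.2) would bound the upper limits of the norms by $C$. So we may let $n_k$ increase to $\dim E$ slowly enough that the norms are eventually at most $2C$.

Approximating $\rho(b)\xi$ by finite combinations of the $\eta_i$ and using (5.2), we get, for every $b\in A$,
$$\|J_k\rho(b)\xi-\tilde\psi(b)y_k\|\to0,\qquad\big\|\langle R_k(\cdot),\rho(b)\xi\rangle-y_k^*\tilde\psi(b^*)\big\|\to0 .$$
In particular $\langle R_kJ_k\rho(a)\xi,\rho(b)\xi\rangle\to\omega(b^*a)$. The other conditions in (5.1) follow from these two formulas, weak nullity, the multiplicativity of $\psi$, and the density of $\rho(A)\xi$. ∎

Call an $\ell^p$-extension $\psi$ *universal* if $\phi\lesssim\psi$ for every module $\phi$ on $\ell^p$.

**Proposition 5.3.** *Suppose that an $\ell^p$-extension $\psi$ contains at infinity a faithful representation $(\rho,E)$ whose range contains no nonzero compact operator. Then $\psi$ is universal.*

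*Proof.* Voiculescu's theorem [Vo] gives unitaries $U_j:H\to E$ such that, for every $a$, the operators $U_j\pi(a)-\rho(a)U_j$ are compact and tend to zero in norm. So $\bigoplus U_j$ is an isomorphism $\ell^p(H)\cong\ell^p(E)$.

By Theorem 4.3, there are morphisms $V:\phi\to\ell^p(E)$ and $W:\ell^p(E)\to\phi$ with $WV\equiv1$, where the coordinates $V^{(j)}$ have finite rank. From a quasicentral approximate unit, choose finite-rank contractions $u_j$ with
$$\|(1-u_j^2)V^{(j)}\|<2^{-j},\qquad\|[u_j,\rho(a_i)]\|<2^{-j}\quad(i\le j).$$
Lemma 5.1 gives morphisms $J,R$ with $RJV\equiv V$. Hence $(WR)(JV)\equiv1$. ∎

**Construction of $\tau$.** Let $p_n$ be finite-rank orthogonal projections on $H$ increasing to $1$. Apply Lemma 2.1 to the representation $1\otimes\pi$ on $\ell^2\otimes H$ and the projections onto $\ell^2_n\otimes p_nH$. Let $(n_k)$ be the resulting subsequence and $\tau$ the resulting transfer. Then $[\tau]=0$ by Theorem A(2).

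The map $J_k\eta=e_{n_k}\otimes p_{n_k}\eta$ takes values in the $k$th block. With $R_k=J_k^*$, the conditions (5.1) hold for $\rho=\pi$ in the Hilbert norm. For tridiagonal lifts, the intertwining errors involve only three consecutive blocks, where the $\ell^2$-sum and $\ell^p$-sum norms are uniformly equivalent. So $\tau$ contains $\pi$ at infinity and is universal.

If $A$ is residually finite dimensional, take instead a separating sequence of finite-dimensional unital $*$-representations $E_1,E_2,\ldots$, each repeated infinitely often. Let $\tau$ be the representation on
$$\Big(\bigoplus_k\,(E_1\oplus_2\cdots\oplus_2E_k)\Big)_p.\tag{5.3}$$
It is split. It contains $(\bigoplus E_j)_2$ at infinity, by projecting onto the first $k$ summands and placing the result in the $k$th block. So it is also universal.

**Proof of Theorem A(3).** One implication follows from additivity. Conversely, suppose that $[\phi]=[\psi]$, with both extensions acting on $\ell^p$. By (4.3), $\phi\oplus Z\cong\psi\oplus Z$.

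Apply Lemma 2.1 on $\ell^p\oplus_pZ$, using the coordinate projections on $\ell^p$ and the projections $\mathcal E_n\otimes p_n$ on $Z$. Take the ring generated by the two morphisms implementing the isomorphism and the operators $\tilde\phi(a_i)\oplus a_i$ and $\tilde\psi(a_i)\oplus a_i$.

The resulting space is $\ell^p\oplus_p(\bigoplus Z_n)_p$. On its first summand, $\Gamma$ changes the lifts only by compact operators. Hence
$$\phi\oplus\chi\cong\psi\oplus\chi,$$
where $\chi$ is the module on $(\bigoplus Z_n)_p$ obtained by applying $\Gamma$ to the action on $Z$. Each $Z_n$ is $2$-complemented in a finite $\ell^p$-sum of finite-dimensional Hilbert spaces. So $(\bigoplus Z_n)_p$ is isomorphic to $\ell^p$, and $\chi\lesssim\tau$. Adding a complement of $\chi$ in $\tau$ gives $\phi\oplus\tau\cong\psi\oplus\tau$. ∎

**Proof of Theorem B.** By Lemma 5.2 and Proposition 5.3, every $\ell^p$-extension of $A$ is universal. So for any two extensions $\phi,\psi$ we have $\phi\oplus\phi\lesssim\psi$. Thus $\psi\cong\phi\oplus(\phi\oplus\chi)$, where $\chi$ is a module on a complemented subspace of $\ell^p$. The module $\phi\oplus\chi$ is an $\ell^p$-extension.

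Therefore every equation $x+z=y$ can be solved for $z$ in the commutative semigroup of conjugacy classes, and this semigroup is a group. We may cancel $\tau$ in Theorem A(3), which gives injectivity. Theorem A(2) gives surjectivity and the last assertion. ∎

## 6. The commutative case

Let $A=C(M)$, with $M\subset\mathbb R^d$ compact and nonempty. Fix a dense sequence $(s_j)$ in $M$ in which each term is repeated infinitely often. Take $\pi(f)=\operatorname{diag}(f(s_j))$ on $H=\ell^2$, and let $\delta$ be the same diagonal representation on $\ell^p$. Let $\tau$ be the representation (5.3) built from the evaluations at the $s_j$. It acts on $(\bigoplus_k\ell^2_k)_p$.

**Lemma 6.1.** *Every $\ell^p$-extension $\phi$ of $C(M)$ satisfies $\phi\cong\phi\oplus\delta$. Conjugate $\ell^p$-extensions of $C(M)$ are similar.*

*Proof.* Apply Lemmas 5.2 and 5.1 to the evaluations at the $s_j$, with $u_j=1$. This gives $\delta\lesssim\phi$. Since $\delta\oplus\delta\cong\delta$, the first claim follows.

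Shifts along the coordinates with $s_j=s_1$ give automorphisms of the module $\delta$ of every Fredholm index. So $\phi$ has such automorphisms too, and any conjugacy can be corrected to have index zero. A Fredholm operator of index zero is a finite-rank perturbation of an invertible one. ∎

**Lemma 6.2.** *For a module $\phi$ on $X=\ell^p$, the following are equivalent.*

(a) *$\phi$ is $p$-completely bounded.*

(b) *There is $C$ such that, whenever $f_1,\dots,f_n\in C(M)$ have pairwise zero products, the column $X\to\ell^p_n(X)$ and the row $\ell^p_n(X)\to X$ with entries $\tilde\phi(f_i)$ have essential norm at most $C\max_i\|f_i\|$.*

(c) *$\phi\lesssim\delta$.*

*Proof.* Clearly (a) implies (b). If (c) holds, then $\tilde\phi(f)\equiv W\delta(f)V$ for fixed $V,W$. The matrix $[\delta(f_{ik})]$ is the $\ell^p$-sum over $j$ of the scalar matrices $[f_{ik}(s_j)]$, so (a) follows.

Assume (b). For $\varepsilon>0$, a cubical grid gives nonzero continuous functions $g_1,\dots,g_N\ge0$ on $M$ with $\sum g_i^2=1$ and supports of diameter at most $\varepsilon$. They can be divided into $2^d$ families, each with pairwise zero products. Choose a term $t_i$ of $(s_j)$ in the support of $g_i$. On $\ell^p_N(X)$ put $\rho_\varepsilon(f)=\bigoplus f(t_i)1_X$.

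Let $V_\varepsilon$ and $W_\varepsilon$ be the column and the row with entries $\tilde\phi(g_i)$. Their essential norms are at most $2^dC$, and $W_\varepsilon V_\varepsilon\equiv1$. The intertwining errors at $f$ have entries congruent to $\tilde\phi(g_i(f-f(t_i)))$. By (b) and uniform continuity, their essential norms tend to zero with $\varepsilon$.

Lemma 4.1 now shows that $\phi$ is a summand of a diagonal representation on $\ell^p$ whose entries are evaluations at terms of $(s_j)$. Such a representation is a coordinate summand of $\delta$. ∎

### Refining blocks into cells

To prove Theorem C we refine the transfer construction by cutting the blocks along $M$ as well.

Let $\nu\in\{2,p\}$ and $Y=(\bigoplus_jE_j)_\nu$. Suppose that each $E_j$ is a finite-dimensional Hilbert space on which $C(M)$ acts by an orthogonal sum of evaluations at terms of the sequence $(s_i)$. Let finitely many morphisms $T$ of $Y$ be given.

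By Lemma 2.1, group consecutive summands into blocks $Y_n$ so that each $T$ is congruent to its tridiagonal part $(T_{mn})_{|m-n|\le1}$. Since $[T,f]$ is compact and $f$ is block diagonal,
$$\|fT_{mn}-T_{mn}f\|\to0\qquad(n\to\infty,\ f\in C(M)).$$

For $y\in\mathbb R^d$, the function $u_y(s)=e^{iy\cdot s}$ acts isometrically. Let $\kappa_l$ be the Fejér probability density on $\mathbb R^d$ with Fourier transform $x\mapsto\prod_{i\le d}(1-2^l|x_i|)_+$. Put
$$T^l_{mn}=\int u_yT_{mn}u_{-y}\,\kappa_l(y)\,dy .$$
This operator has no component between eigenspaces whose points have sup-distance at least $2^{-l}$. For fixed $l$, dominated convergence gives $\|T^l_{mn}-T_{mn}\|\to0$ as $n\to\infty$.

Choose $l(n)\to\infty$, with $l(n+1)-l(n)\in\{0,1\}$, so slowly that $\|T^{l(n)}_{mn}-T_{mn}\|\to0$ for all the given $T$. Then the tridiagonal matrix $T^\flat=(T^{l(n)}_{mn})$ satisfies $T^\flat\equiv T$.

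For each half-open dyadic cube $c$ of side $2^{-l(n)}$, let the *cell* $Y_{n,c}$ be the sum of the eigenspaces in $Y_n$ belonging to points of $c$. Put
$$Y^\flat=\Big(\bigoplus_{n,c}Y_{n,c}\Big)_p,$$
with its natural action of $C(M)$. This construction has three properties.

**(C1)** *Each $T^\flat$ is sparse with respect to the cells.* It connects only neighbouring blocks, and only cubes of comparable size whose distance is at most $2^{-l(n)}$.

**(C2)** *A matrix that is sparse with respect to the cells and bounded (or compact) on $Y$ is bounded (or compact) on $Y^\flat$.* The cell projections on $Y$ are contractions tending $*$-strongly to zero. So the entries are bounded, and they tend to zero in the compact case.

**(C3)** *$Y^\flat\lesssim\delta$.* The space $Y^\flat$ is an $\ell^p$-sum of finite-dimensional Hilbert spaces, each contained in one cell. The diameters of the cubes tend to zero. So, modulo compact operators, $C(M)$ acts on each of these Hilbert spaces by evaluation at a single term of $(s_j)$. Now use the uniform complementation of finite-dimensional Hilbert spaces in $\ell^p$ and the infinite repetition of each $s_j$.

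### Proof of Theorem C

*Surjectivity.* Let $\sigma$ be a Hilbert extension, and write $\sigma\cong\langle P\rangle$ for a cycle $P$ on $H=\ell^2$. Apply the construction with $\nu=2$ and $Y=H$. By (C1) and Theorem 3.1(c), $P^\flat$ defines a module $\phi_0\lesssim Y^\flat$ with $\phi_0\approx\sigma$. By (C3) and Lemma 6.2, $\phi_0\oplus\delta$ is a $p$-completely bounded $\ell^p$-extension. Its class is $[\sigma]$, since $[\delta]=0$.

*Injectivity.* Let $\phi,\psi$ be $p$-completely bounded, with $[\phi]=[\psi]$. By Lemma 6.2, write $\phi\cong\langle P\rangle$ and $\psi\cong\langle P'\rangle$ for cycles on $\delta$. By Theorem A(3), there are morphisms $S,T$ of $Y=\delta\oplus_p\tau$ with
$$ST\equiv P\oplus1,\qquad TS\equiv P'\oplus1 .$$

Interleave the summands of $\delta$ and $\tau$, and apply the construction with $\nu=p$ to $S$, $T$, $P\oplus1$ and $P'\oplus1$. It respects the decomposition $\delta\oplus\tau$ and fixes the identity operator. It also leaves the norm on the first summand unchanged, because there it merely regroups the coordinates of $\ell^p$. Thus $Y^\flat=\delta\oplus_p\tau^\flat$. By (C1) and (C2), $S^\flat$ and $T^\flat$ are morphisms of $Y^\flat$, and on that space
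$$S^\flat T^\flat\equiv P\oplus1,\qquad T^\flat S^\flat\equiv P'\oplus1 .$$

So $\phi\oplus\tau^\flat\cong\psi\oplus\tau^\flat$. By (C3), $\tau^\flat\lesssim\delta$, and adding a complement gives $\phi\oplus\delta\cong\psi\oplus\delta$. By Lemma 6.1, $\phi$ and $\psi$ are similar. ∎

### Proof of Theorem D

Let $T$ be essentially scalar with essential spectrum $M$, and let $\phi_T:C(M)\to Q(\ell^p)$ be a corresponding homomorphism. It is injective. Otherwise it would factor through $C(F)$ for a proper closed subset $F\subset M$, and the essential spectrum would lie in $F$.

By [BDF], the map $[\sigma]\mapsto(\lambda\mapsto\operatorname{ind}\sigma(z-\lambda))$ is a bijection from $K^1(C(M))$ onto the locally constant integer functions on $\mathbb C\setminus M$ that vanish on the unbounded component. By Theorem A(1), it sends $[\phi_T]$ to the index function of $T$.

(1) The essential spectrum and the index function are invariant under similarity and compact perturbation. The converse and the existence statement follow from Theorem C.

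(2) If $T$ is essentially $p$-normal with zero index function, choose $\phi_T$ to be $p$-completely bounded. Theorem C shows that it is similar to $\delta$. So $T$ is similar to a compact perturbation of $\operatorname{diag}(s_j)$.

Conversely, let $D$ be diagonal. Moving each entry to a nearest point $\lambda_j$ of its essential spectrum is a compact perturbation. The representation $f\mapsto\operatorname{diag}(f(\lambda_j))$ then shows that $D$ is essentially $p$-normal with zero index function. Both properties are preserved by similarity and compact perturbation.

(3) Take $D_M=\tau(z)$. It is diagonal in the natural unconditional basis of $(\bigoplus_k\ell^2_k)_p$, a space isomorphic to $\ell^p$. Apply Theorem A(3) and Lemma 6.1. ∎

## 7. Sharpness and a remaining question

If $p\ne2$ and $M$ is infinite, neither the stabilization in Theorem A(3) nor the hypothesis of Theorem C can be dropped. Indeed, $[\delta]=[\tau]=0$. Choose $f_1,\dots,f_n$ of norm one with disjoint supports, each equal to $1$ at some $s_j$. For $\tau$, either the row or the column in Lemma 6.2(b) has essential norm at least $n^{|1/2-1/p|}$. So $\tau$ is not $p$-completely bounded and is not conjugate to $\delta$. This is the nonuniqueness phenomenon found in [B1].

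Our results show that if $T$ is essentially scalar with zero index function, then $T\oplus D_M$ is a compact perturbation of an operator diagonal in an unconditional basis. We do not know whether this always holds for $T$ itself. By Theorem D(2), it does when $T$ is essentially $p$-normal.

## References

[AAP] C. A. Akemann, J. Anderson and G. K. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986), 1239–1260.

[Ar] W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977), 329–355.

[B1] M. T. Boedihardjo, *Similarity of operators on $l^p$*, arXiv:1706.08582.

[B2] M. T. Boedihardjo, *Embedding C\*-algebras into the Calkin algebra of $\ell^p$*, arXiv:2409.07386.

[BDF] L. G. Brown, R. G. Douglas and P. A. Fillmore, *Unitary equivalence modulo the compact operators and extensions of C\*-algebras*, Lecture Notes in Math. 345, Springer, 1973, 58–128.

[BO] N. P. Brown and N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

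[CE] M.-D. Choi and E. G. Effros, *The completely positive lifting problem for C\*-algebras*, Ann. of Math. 104 (1976), 585–609.

[DWW] M. Dadarlat, R. Willett and J. Wu, *Localization C\*-algebras and K-theoretic duality*, Ann. K-Theory 3 (2018), 615–630.

[Ha] U. Haagerup, *All nuclear C\*-algebras are amenable*, Invent. Math. 74 (1983), 305–319.

[HKW] I. Hirshberg, E. Kirchberg and S. White, *Decomposable approximations of nuclear C\*-algebras*, Adv. Math. 230 (2012), 1029–1039.

[HM] U. Haagerup and M. Musat, *On the best constants in noncommutative Khintchine-type inequalities*, J. Funct. Anal. 250 (2007), 588–624.

[HR] N. Higson and J. Roe, *Analytic K-homology*, Oxford Univ. Press, 2000.

[JJ] W. B. Johnson and L. Jones, *Every $L_p$ operator is an $L_2$ operator*, Proc. Amer. Math. Soc. 72 (1978), 309–312.

[LP] F. Lust-Piquard and G. Pisier, *Non commutative Khintchine and Paley inequalities*, Ark. Mat. 29 (1991), 241–260.

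[Pe] A. Pełczyński, *Projections in certain Banach spaces*, Studia Math. 19 (1960), 209–228.

[Ro] H. P. Rosenthal, *On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables*, Israel J. Math. 8 (1970), 273–303.

[Vo] D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976), 97–113.

[WZ] W. Winter and J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009), 311–324.

[ZZ] J. Zhang and D. Zhou, *$L^p$ coarse Baum–Connes conjecture and K-theory for $L^p$ Roe algebras*, arXiv:1909.08712.
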